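\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\f}{\varphi}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{An Elementary Proof of Local H\"older Stability in the Inverse Steklov and Calder\'on Problems for Radial Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Daud\'e, Kamran and Nicoleau proved that adding a certain exponential series with nonpositive coefficients to the amplitude function of an $L^2$ potential gives the amplitude of another $L^2$ potential, and that the Steklov spectrum determines the new potential with local H\"older stability. We give a short proof with two ingredients: i) the sign of the coefficients, thanks to which one Steklov eigenvalue controls the whole series, and ii) an ordinary differential equation in $L^2$, which constructs the new potential and estimates it at the same time. We do not use M\"untz approximation, the Killip--Simon theorem or the Gel'fand--Levitan equations. The proof gives the exponent $\frac12$ for all summable coefficients, which is optimal in that class.
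\end{abstract}

\tableofcontents

\section{Introduction}

The Calder\'on problem is in general exponentially unstable \cite{Man}, and the estimates obtained in \cite{DKN1} for the inverse Steklov problem on deformed balls are logarithmic. In \cite{DKN}, Daud\'e, Kamran and Nicoleau found an infinite-dimensional family of perturbations of any given radial potential for which the stability is of H\"older type.

\medskip\noindent
Their proof has three parts. The perturbation of Simon's amplitude function is estimated from its moments, by means of M\"untz polynomials and an approximation theorem of Still. The perturbed potential is obtained by checking the conditions of the Killip--Simon theorem \cite{KS}. The estimate is then carried from amplitudes to potentials through the Gel'fand--Levitan equations. The purpose of this paper is to replace the first part by the Cauchy--Schwarz inequality, and the other two by one differential equation. Beyond calculus, we need only classical Weyl theory.

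\medskip\noindent
Consider $-\triangle+q(r)$ on the unit ball of $\mathbb R^d$, $d\geq3$, with $q$ real, and set $Q(x)=e^{-2x}q(e^{-x})$. We assume that $Q\in L^2(0,\infty)$. Let $M$ be the Weyl--Titchmarsh function of $-\frac{d^2}{dx^2}+Q$ on the half-line. As in \cite{DKN}, the Dirichlet-to-Neumann map $\Lambda_q$ is defined by separation of variables. On the spherical harmonics of degree $k$ it is multiplication by the Steklov eigenvalue
\begin{equation}\label{steklov}
\sigma_k=-\kappa_0-M(-\kappa_k^2),\qquad \kappa_k=k+\frac{d-2}{2},\quad k\geq0.
\end{equation}
Whenever the $\sigma_k$ are mentioned, it is understood that they are defined, that is, that no $-\kappa_k^2$ is a pole of $M$. The \emph{amplitude function} of $Q$ is the unique function $A$ such that
\begin{equation}\label{amplitude}
M(-\kappa^2)=-\kappa-\int_0^\infty A(\alpha)e^{-2\kappa\alpha}\,d\alpha
\end{equation}
for all large $\kappa$, with an absolutely convergent integral \cite{Si,GS,AMR}. Objects attached to a second potential $\tilde Q$ carry a tilde. Our main result reads as follows.

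\begin{thm}\label{main}
Let $Q\in L^2(0,\infty)$ have amplitude function $A$. Fix $\delta\geq3-d$, and put $\lambda_j=2j+d-3+\delta$ and $\mu_j=\lambda_j+\delta$. Suppose that
\begin{itemize}
\item[i)] $c_j\leq0$ for all $j\geq0$,
\item[ii)] $S:=\sum_{j\geq0}|c_j|<\infty$.
\end{itemize}
Then
\[
\tilde A(\alpha)=A(\alpha)+\sum_{j\geq0}c_je^{-\mu_j\alpha}
\]
is the amplitude function of a unique potential $\tilde Q\in L^2(0,\infty)$. Moreover, for all $T>0$ and $0<\theta\leq\frac12$,
\begin{equation}\label{holder}
\|\tilde Q-Q\|_{L^2(0,T)}\leq C_T\,\|\sigma_k-\tilde\sigma_k\|_{\ell^\infty(\mathbb N)}^{\theta},
\end{equation}
where $C_T$ depends only on $T$, $d$ and upper bounds for $\|Q\|_{L^2(0,\infty)}$ and $S$.
\end{thm}

\noindent
This contains Theorem 1.1 of \cite{DKN}. There the series $\sum c_jt^{\lambda_j}$ has radius of convergence $R>1$, which implies ii), and the exponent is
\[
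\theta=\frac12\min\Big(1,\frac{\log R}{\log(9M_0/2)}\Big)\leq\frac12,\qquad M_0=\max\{2,4(d-3+\delta)+1\}.
\]
In that statement $Q$ and $(c_j)$ are fixed before $C_T$ is chosen. Section \ref{examples} shows that some dependence of $C_T$ on the size of $(c_j)$ is unavoidable. The estimate of \cite{DKN} for the Calder\'on problem also follows.

\begin{coro}\label{calderon}
Let $q,\tilde q$ be the radial potentials corresponding to $Q,\tilde Q$. Then $\Lambda_q-\Lambda_{\tilde q}$ is bounded on $L^2(S^{d-1})$ and, with the same $\theta$ and $C_T$,
\[
\|q-\tilde q\|_{L^2((e^{-T},1),\,r^3dr)}\leq C_T\,\|\Lambda_q-\Lambda_{\tilde q}\|_{B(L^2(S^{d-1}))}^{\theta}.
\]
\end{coro}

\begin{rem}\rm
Several ideas below are borrowed. The spectral measure attached to the perturbation is that of \cite[Section 11]{GS} and \cite{DKN}. Moving spectral data along derivatives of squared eigenfunctions, and the Wronskian computation in Lemma \ref{effect}, are familiar from the book of P\"oschel and Trubowitz \cite{PT}. The formula in Lemma \ref{atom} is the classical double commutation \cite{GT}. Schimmer \cite{Sch} computed its effect on $\int Q^2$ when an eigenvalue is removed, and Rybkin \cite{Ry} gave a continuous version of it on the line. The splitting of the radial problem into a linear and a nonlinear step is studied in \cite{DMMN}, where the nonlinear step is shown to be H\"older stable under a priori bounds on both potentials. The step for which we know no earlier source is the inequality \eqref{key}, which does the work of the sum rules of \cite{KS}.
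\end{rem}

\section{Notation and set-up}

All potentials are real. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(0,\infty)$, and we extend elements of $L^2(0,X)$ by zero. Primes denote derivatives in $x$. We set
\[
\beta=\kappa_0^2+1,\qquad J=[-\kappa_0^2,\infty),
\]
so that $E+\beta\geq1$ for $E\in J$.

\subsection{The regular solution}

Let $\f=\f_P(x,E)$ solve $-\f''+P\f=E\f$ with $\f(0)=0$ and $\f'(0)=1$. For $P=0$ it is $s(x,E)=\sin(x\sqrt E)/\sqrt E$. The equation gives, for every real $\lambda$,
\begin{equation}\label{energy}
\int_0^X(P+\lambda)(\f^2)'\,dx=\f'(X)^2+(E+\lambda)\f(X)^2-1.
\end{equation}

\begin{lemma}\label{ode}
Let $E\in J$ and $\|P\|,\|\hat P\|\leq r$. Then
\begin{align}
(\f_P')^2+(E+\beta)\f_P^2&\leq e^{\beta x+r\sqrt x} &&(x\geq0),\label{growth}\\
|(\f_P^2-\f_{\hat P}^2)'|&\leq\frac{C(d,r,X)}{E+\beta}\,\|P-\hat P\|_{L^2(0,X)} &&(0\leq x\leq X).\label{lip}
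\end{align}
\end{lemma}

\begin{proof}
Put $\ell=\sqrt{E+\beta}\geq1$ and $N_u=(u'^2+\ell^2u^2)^{1/2}$. If $-u''+Pu=Eu+f$, then
\[
(N_u^2)'=2u'\big((P+\beta)u-f\big)\leq(|P|+\beta)N_u^2+2|f|N_u,
\]
so $N_u(x)\leq\big(N_u(0)+\int_0^x|f|\big)e^{(\beta x+r\sqrt x)/2}$ by Gronwall's lemma. The case $f=0$ is \eqref{growth}. For $u=\f_P-\f_{\hat P}$ we have $f=(\hat P-P)\f_{\hat P}$, hence $N_u\leq C\|P-\hat P\|_{L^2(0,X)}/\ell$. With $v=\f_P+\f_{\hat P}$, the bound $|(uv)'|\leq N_uN_v/\ell$ gives \eqref{lip}.
\end{proof}

\subsection{The Weyl--Titchmarsh function}

We recall some classical facts (see \cite[Chapter 9]{Te}). For $P\in L^2(0,\infty)$, the function $M_P(z)$ equals $u'(0)/u(0)$, where $u$ is the $L^2$ solution of $-u''+Pu=zu$. It is meromorphic on $\mathbb C\setminus[0,\infty)$, and it determines $P$ by the Borg--Marchenko theorem. There is a positive measure $\rho_P$, supported on the Dirichlet spectrum, such that
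\begin{equation}\label{herglotz}
M_P(z)-M_P(w)=\int\Big(\frac1{E-z}-\frac1{E-w}\Big)\,d\rho_P(E)
\end{equation}
for $z,w$ outside that spectrum. If $P=0$ on $(X,\infty)$, then
\begin{equation}\label{density}
d\rho_P=\frac{\sqrt E\,dE}{\pi Z(E)}\ \text{ on }(0,\infty),\qquad Z(E)=\f_P'(X,E)^2+E\f_P(X,E)^2.
\end{equation}
Indeed, let $u$ be the solution equal to $e^{ix\sqrt E}$ for $x\geq X$. Its Wronskians with $\bar u$ and with $\f_P$ give $\operatorname{Im}M_P(E+i0)=\sqrt E/|u(0)|^2$ and $|u(0)|^2=Z(E)$.

We also write $M_P^X(z)=\psi'(0)$, where $\psi$ is the solution at energy $z$ with $\psi(0)=1$ and $\psi(X)=0$.

\begin{lemma}\label{weyl}
Let $\kappa>0$ satisfy $\kappa\geq2\|P\|^{2/3}$. Then $-\kappa^2$ lies below the Dirichlet spectrum, $M_P^X(-\kappa^2)\to M_P(-\kappa^2)$ as $X\to\infty$, and
\begin{equation}\label{Mbound}
|M_P(-\kappa^2)+\kappa|\leq\|P\|\,\kappa^{-1/2}.
\end{equation}
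Furthermore, $\f=\f_P(\cdot,-\kappa^2)$ satisfies $(\f^2)'\geq\kappa\f^2>0$ for $x>0$.
\end{lemma}

\begin{proof}
Let $u\in H^1(0,\infty)$, or let $u\in H^1(0,X)$ with $u(0)=0$, and put $\cE(u)=\int(u'^2+\kappa^2u^2)$. Then $\|u\|_\infty^2\leq2\int|uu'|\leq\cE(u)/\kappa$ and $\|u\|^2\leq\cE(u)/\kappa^2$, so
\[
\int|P|u^2\leq\|P\|\,\kappa^{-3/2}\,\cE(u)\leq\tfrac12\cE(u).
\]
Thus the form $\cE(u)+\int Pu^2$ is coercive, which is the first claim. By Dirichlet's principle, its minimum over $u\in H^1(0,\infty)$ with $u(0)=1$ is $-M_P(-\kappa^2)$. The minimum of $\cE$ on the same set is $\kappa$, and \eqref{Mbound} follows. Requiring also $u=0$ on $[X,\infty)$ gives the minimum $-M_P^X(-\kappa^2)$, so the convergence follows from the density of compactly supported functions. Finally, integration by parts on $(0,X)$ gives
\[
2\f(X)\f'(X)=2\cE(\f)+2\int_0^XP\f^2\geq\cE(\f)\geq\kappa\f(X)^2,
\]
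and $\cE(\f)>0$ shows that $\f(X)\neq0$.
\end{proof}

\section{The stability problem for the amplitudes}

From now on the hypotheses of Theorem \ref{main} are in force. We set
\[
B(\alpha)=\sum_jc_je^{-\mu_j\alpha},\qquad h(\kappa)=\sum_j\frac{|c_j|}{2\kappa+\mu_j},\qquad \e=h(\kappa_0).
\]
The numbers $n_j=2\kappa_0+\mu_j=2j+1+2(d-3+\delta)$ are at least $1$. Hence $h$ is finite and nonincreasing on $[\kappa_0,\infty)$, and $\e=\sum_j|c_j|/n_j\leq S$. Since $c_j\leq0$, we have $h(\kappa)=-\int_0^\infty B(\alpha)e^{-2\kappa\alpha}d\alpha$. By \eqref{amplitude}, a potential $\tilde Q$ therefore has amplitude $A+B$ exactly when
\begin{equation}\label{goal}
\tilde M(-\kappa^2)=M(-\kappa^2)+h(\kappa)\quad\text{for all large }\kappa.
\end{equation}

\begin{lemma}\label{linear}
If $\tilde Q\in L^2(0,\infty)$ satisfies \eqref{goal}, then $\|\sigma_k-\tilde\sigma_k\|_{\ell^\infty(\mathbb N)}=\sigma_0-\tilde\sigma_0=\e$. Moreover,
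\[
\|B\|_{L^2(0,T)}\leq e^{2\kappa_0T}\sqrt{S\e}.
\]
\end{lemma}

\begin{proof}
By meromorphic continuation, \eqref{goal} holds for $\operatorname{Re}\kappa>0$. So $\tilde\sigma_k$ is defined whenever $\sigma_k$ is, and $\sigma_k-\tilde\sigma_k=h(\kappa_k)\geq0$ is largest at $k=0$. Next, $e^{-\mu_j\alpha}\leq e^{2\kappa_0T}e^{-n_j\alpha}$ on $(0,T)$. The triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{CS}
\|B\|_{L^2(0,T)}\leq e^{2\kappa_0T}\sum_j|c_j|\,n_j^{-1/2}\leq e^{2\kappa_0T}\sqrt{S\e}.
\end{equation}
\end{proof}

\section{From the perturbed amplitude to a square-integrable potential}

\subsection{Statement of the result}

\begin{thm}\label{existence}
There is a potential $\tilde Q\in L^2(0,\infty)$ satisfying \eqref{goal}. For every $T>0$,
\begin{equation}\label{remainder}
\|\tilde Q-Q-B\|_{L^\infty(0,T)}\leq C\e,
\end{equation}
where $C$ depends only on $T$, $d$ and upper bounds for $\|Q\|$ and $S$.
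\end{thm}

\noindent
We shall write $h$ as the Stieltjes transform of a positive measure, and add this measure to $\rho_Q$ gradually, by following a flow on potentials.

\subsection{The spectral measure and its flow}

For $a\geq0$ let
\[
d\nu_a=\frac{\sqrt E\,dE}{\pi(E+a^2)}\quad\text{on }(0,\infty).
\]
The substitution $E=\xi^2$ and the integral $\frac2\pi\int_0^\infty\frac{\cos2\xi x}{\xi^2+a^2}\,d\xi=e^{-2ax}/a$ give, by continuity also for $a=0$,
\begin{equation}\label{nu}
\int\frac{d\nu_a}{E+\kappa^2}=\frac1{\kappa+a},\qquad \frac{d}{dx}\int s(x,E)^2\,d\nu_a=e^{-2ax}.
\end{equation}
For $a<0$ let $\nu_a$ be $\nu_{|a|}$ plus a mass $2|a|$ at $E=-a^2$. Then \eqref{nu} still holds, for $\kappa>|a|$. Since $\mu_j>-2\kappa_0$, the positive measure $\nu=\frac12\sum_j|c_j|\,\nu_{\mu_j/2}$ is supported in $J$, and
\begin{equation}\label{total}
\int\frac{d\nu}{E+\kappa^2}=h(\kappa)\quad(\kappa\geq\kappa_0),\qquad -2\frac d{dx}\int s(x,E)^2\,d\nu=B(x).
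\end{equation}

Let $\omega$ be any positive measure on $J$ such that $[\omega]:=\int(E+\beta)^{-1}d\omega$ is finite and $\int s(x,E)^2d\omega$ is of class $C^1$ in $x\geq 0$. All the measures used below are of this kind. Define
\[
V_\omega(P)(x)=-2\frac d{dx}\int\f_P(x,E)^2\,d\omega(E).
\]
By \eqref{lip} we may differentiate $\int(\f_P^2-s^2)\,d\omega$ under the integral sign. Hence $V_\omega(P)$ is a continuous function and, for $\|P\|,\|\hat P\|\leq r$,
\begin{equation}\label{Vlip}
\|V_\omega(P)-V_\omega(\hat P)\|_{L^\infty(0,X)}\leq C(d,r,X)\,[\omega]\,\|P-\hat P\|_{L^2(0,X)}.
\end{equation}
By an \emph{$\omega$-flow} we mean a bounded family $(P_t)_{0\leq t\leq1}$ in $L^2(0,\infty)$ which, for every $X$, is a $C^1$ solution in $L^2(0,X)$ of
\begin{equation}\label{flow}
\partial_tP_t=V_\omega(P_t).
\end{equation}

\begin{lemma}\label{effect}
If $(P_t)$ is an $\omega$-flow with $\|P_t\|\leq r$, then
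\begin{gather}
\|P_1-P_0-V_\omega(0)\|_{L^\infty(0,T)}\leq C(d,r,T)\,[\omega],\label{effect1}\\
M_{P_1}(-\kappa^2)-M_{P_0}(-\kappa^2)=\int\frac{d\omega}{E+\kappa^2}\qquad\text{for }\kappa>\max(\beta,2r^{2/3}).\label{effect2}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{effect1}, integrate \eqref{flow} in $t$ and use \eqref{Vlip} with $\hat P=0$.

For \eqref{effect2}, let $z=-\kappa^2$, write $\f=\f_{P_t}$, and let $\psi_t$ be the solution defining $M^X_{P_t}(z)$. Green's formula gives $M^X_{P_\tau}(z)-M^X_{P_t}(z)=-\int_0^X(P_\tau-P_t)\psi_\tau\psi_t$. We let $\tau\to t$ and integrate by parts. There are no boundary terms, because $\f(0)=\psi_t(X)=0$. Thus
\[
\partial_tM^X_{P_t}(z)=-\int_0^XV_\omega(P_t)\,\psi_t^2\,dx=-2\int\!\!\int_0^X\f(x,E)^2\,(\psi_t^2)'\,dx\,d\omega(E).
\]
The Wronskian $W=\f\psi_t'-\f'\psi_t$ satisfies $W'=(E-z)\f\psi_t$, so
\[
(W^2)'=(E-z)\big(\f^2(\psi_t^2)'-(\f^2)'\psi_t^2\big),\qquad W(X)^2-W(0)^2=2(E-z)\int_0^X\f^2(\psi_t^2)'.
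\]
Here $W(0)=-1$ and $W(X)=\f(X,E)\psi_t'(X)$. Taking $E=z$, where $W$ is constant, shows that $\psi_t'(X)=-1/\f(X,z)$. Therefore
\[
\partial_tM^X_{P_t}(z)=\int\Big(1-\frac{\f(X,E)^2}{\f(X,z)^2}\Big)\frac{d\omega(E)}{E-z}.
\]
We have $\f(X,E)^2\leq e^{\beta X+r\sqrt X}$ by \eqref{growth}. For $X\geq1$, Lemma \ref{weyl} gives $\f(X,z)^2\geq ce^{\kappa(X-1)}$, where $c=\min_t\f_{P_t}(1,z)^2>0$. As $\kappa>\beta$, the quotient tends to $0$ as $X\to\infty$, uniformly in $E$ and $t$. Integrating in $t$ and letting $X\to\infty$ proves \eqref{effect2}.
\end{proof}

\subsection{The energy estimates and the proof of Theorem \ref{existence}}

It remains to construct flows. We treat the absolutely continuous part of $\nu$ first, and then its atoms.

\begin{lemma}\label{ac}
Let $\omega=\frac12\sum_j|c_j|\,\nu_{|\mu_j|/2}$. From every $P_0\in L^2(0,\infty)$ there starts an $\omega$-flow, and $\|P_t\|^{4/3}\leq\|P_0\|^{4/3}+4S$.
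\end{lemma}

\begin{proof}
We claim that, for all $P\in L^2(0,X)$ and $a\geq0$,
\begin{equation}\label{key}
F(a):=\langle P,V_{\nu_a}(P)\rangle\leq6\,\|P\|^{2/3}.
\end{equation}
We may assume that $K=\|P\|^{2/3}>0$. By \eqref{nu}, both $\|V_{\nu_b}(0)\|$ and $[\nu_b]$ tend to $0$ as $b\to\infty$, so $F(b)\to0$ by \eqref{Vlip}. For $a<b$ the measure $\nu_a-\nu_b$ is positive, and its mass is $b-a$ by \eqref{nu}. Hence \eqref{energy}, with $\lambda=0$, gives
\begin{equation}\label{Fdiff}
F(a)-F(b)=2\int(1-Z)\,d(\nu_a-\nu_b),
\end{equation}
where $Z>0$ is the function in \eqref{density}.

Suppose first that $a\geq2K$, so that $-a^2$ is below the spectrum. We use $1-Z\leq Z^{-1}-1$, followed by \eqref{density} and \eqref{herglotz}:
\begin{align*}
\tfrac12\big(F(a)-F(b)\big)&\leq\int\Big(\frac1{E+a^2}-\frac1{E+b^2}\Big)d\rho_P-(b-a)\\
&=\big(M_P(-a^2)+a\big)-\big(M_P(-b^2)+b\big).
\end{align*}
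Letting $b\to\infty$ and using \eqref{Mbound}, we get $F(a)\leq2K$. For arbitrary $a\geq0$, we use $1-Z\leq1$ in \eqref{Fdiff} to get $F(a)\leq F(a+2K)+4K\leq6K$. This proves \eqref{key}.

By \eqref{Vlip} and Picard's theorem, \eqref{flow} has a unique solution in $L^2(0,X)$ for as long as $y(t)=\int_0^XP_t^2$ stays bounded. Summing \eqref{key} over $j$ gives $\dot y\leq6Sy^{1/3}$. So the solution exists for $0\leq t\leq1$, and $y(t)^{2/3}\leq\|P_0\|^{4/3}+4S$. Since $V_\omega(P)(x)$ depends only on the restriction of $P$ to $(0,x)$, uniqueness shows that the solutions for different $X$ agree. The bound does not depend on $X$, so they define an $\omega$-flow.
\end{proof}

\begin{lemma}\label{atom}
Let $\omega$ be a mass $m\geq0$ at $E=-b^2\in J$. From every $P_0\in L^2(0,\infty)$ there starts an $\omega$-flow, and $\|P_t\|^2\leq\|P_0\|^2+4m+4\beta b^2$.
\end{lemma}

\begin{proof}
Let $\f=\f_{P_0}(\cdot,-b^2)$, and set
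\[
D=1+tm\int_0^x\f^2,\qquad P_t=P_0-2(\log D)'',\qquad u=\f/D.
\]
Using $2\f'D'=\f D''$, one finds $u''=(P_t+b^2)u$, so $u=\f_{P_t}(\cdot,-b^2)$. Also $\partial_t(\log D)'=mu^2$, which gives \eqref{flow}. By \eqref{energy} with $\lambda=b^2$,
\[
\frac d{dt}\int_0^X(P_t+b^2)^2=4m\big(1-u'(X)^2\big)\leq4m.
\]
Since $\int_0^X(P_0-P_t)=2(\log D)'(X)$, it follows that
\[
\int_0^XP_t^2\leq\|P_0\|^2+4m+4b^2(\log D)'(X).
\]
By \eqref{growth}, $\log D(X)\leq\beta X+o(X)$. Hence $\liminf_{X\to\infty}(\log D)'(X)\leq\beta$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Write $\nu=\omega_0+\omega_1+\dots+\omega_N$, where $\omega_0$ is the measure of Lemma \ref{ac} and the others are the atoms coming from the negative $\mu_j$. There are fewer than $d$ atoms, each of mass at most $\kappa_0S$. Starting from $Q$, follow the flows of $\omega_0,\dots,\omega_N$ one after the other, and call the final potential $\tilde Q$. By Lemmas \ref{ac} and \ref{atom}, all the potentials encountered are bounded in $L^2(0,\infty)$ in terms of $d$, $\|Q\|$ and $S$. We now add up the conclusions of Lemma \ref{effect} and use \eqref{total}. From \eqref{effect2} we get \eqref{goal}. From \eqref{effect1} we get \eqref{remainder}, because $V_\nu(0)=B$ and $[\nu]=h(\sqrt\beta)\leq\e$.
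\end{proof}

\section{Examples: the exponent and the constant}\label{examples}

This section is not needed for the proof of Theorem \ref{main}.

\subsection{The exponent}

Fix $Q$ and take a single nonzero coefficient $c_j=-1$. As $j\to\infty$, we have $\e=1/n_j\to0$ and $\|B\|_{L^2(0,T)}\sim\sqrt{\e/2}$. By \eqref{remainder}, $\|\tilde Q-Q\|_{L^2(0,T)}\sim\sqrt{\e/2}$ as well. So $\frac12$ is the best exponent under a bound on $S$ alone.

Faster decay gives more. If $S_p=\sum_j|c_j|n_j^p$ is finite for some $p\geq0$, H\"older's inequality bounds the sum in \eqref{CS} by $S_p^{1-\theta}\e^\theta$, with $\theta=\frac{2p+1}{2p+2}$. By \eqref{remainder}, the estimate \eqref{holder} then holds with this exponent and a constant depending also on $S_p$. Under the hypothesis $R>1$ of \cite{DKN}, every exponent $\theta<1$ is therefore allowed.

\subsection{The constant}

Let $Q=0$ and $\gamma=\mu_j/2\geq0$, and take a single nonzero coefficient $c_j=-2(2\gamma+1)$. Then $\tilde Q$ is the Bargmann potential \cite[Section 11]{GS}
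\[
\tilde Q(x)=-2\frac{d^2}{dx^2}\log\big(2\gamma+1+e^{-2(\gamma+1)x}\big).
\]
As $j\to\infty$, we have $\e\to2$, while $\|\tilde Q\|_{L^2(0,T)}\sim2\sqrt\gamma\to\infty$. Thus \eqref{holder} cannot hold with a constant independent of $(c_j)$, even when $R=\infty$.

\section{Local stability estimates}

\subsection{Proof of Theorem \ref{main}}

The potential $\tilde Q$ of Theorem \ref{existence} satisfies \eqref{goal}, so its amplitude is $\tilde A$. It is unique by the Borg--Marchenko theorem. By Lemma \ref{linear}, $\|\sigma_k-\tilde\sigma_k\|_{\ell^\infty(\mathbb N)}=\e$. The same lemma, \eqref{remainder} and $\e\leq S$ give, for $0<\theta\leq\frac12$,
\[
\|\tilde Q-Q\|_{L^2(0,T)}\leq e^{2\kappa_0T}\sqrt{S\e}+C\sqrt T\,\e\leq\big(e^{2\kappa_0T}+C\sqrt T\big)(1+S)\,\e^\theta.
\]
This is \eqref{holder}. \qed

\subsection{Proof of Corollary \ref{calderon}}

On the spherical harmonics of degree $k$, the operator $\Lambda_q-\Lambda_{\tilde q}$ is multiplication by $\sigma_k-\tilde\sigma_k$, so its norm is $\e$. The change of variables $r=e^{-x}$ turns $\|\tilde Q-Q\|_{L^2(0,T)}$ into $\|q-\tilde q\|_{L^2((e^{-T},1),\,r^3dr)}$, and \eqref{holder} applies. \qed

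\end{document}
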